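\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title[Testing isomorphism of vertex-primitive graphs]{Testing isomorphism of graphs with given primitive groups of automorphisms in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that each of two graphs on $n$ vertices is given together with a primitive group of automorphisms. We prove that all isomorphisms between the graphs can be found in time $\poly(n)$. The groups may be of any O'Nan--Scott type. In particular, the result applies to Cayley graphs over elementary abelian groups of arbitrary rank whose connection sets are invariant under given irreducible linear groups.
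\end{abstract}

\maketitle

\section{Introduction}

We study the version of the Graph Isomorphism Problem in which a part of the symmetry of each graph is known in advance.\medskip

{\bf Isomorphism Problem with Given Groups.} {\it Given graphs $\Gamma$ and $\Gamma'$ on $n$ vertices and transitive groups $H\le\aut(\Gamma)$ and $H'\le\aut(\Gamma')$, find the set $\iso(\Gamma,\Gamma')$.}\medskip

A graph on a set $\Omega$ means a coloring of $\Omega\times\Omega$, and isomorphisms preserve the colors. Groups are given by generators, and a coset by one of its elements and generators of the corresponding group. No relation between $H$ and $H'$ is assumed, and they may be much smaller than the full automorphism groups. For regular groups, this is the isomorphism problem for Cayley graphs.

Babai's algorithm \cite{B16} solves the problem in quasipolynomial time without using the groups; a bound $n^{O(\log n)}$ is given in the recent preprint \cite{HJ}. Polynomial time is known for regular cyclic groups \cite{EP,M04}. Ponomarenko and Vasil'ev \cite{PV} achieved it for central Cayley graphs over an almost simple group $G$, where $H$ is generated by the left and right multiplications of~$G$. If $G$ is simple, then this group $H$ is primitive, and their algorithm rests on a description of its overgroups. There are also polynomial-time algorithms for the automorphism group when $H$ is $\frac32$-transitive \cite{VC} or of rank~$3$ \cite{Sk} and the colors of $\Gamma$ are the orbits of~$H$. Here we treat all primitive groups and all graphs invariant under them. The hardest case is the affine one, where $\Gamma$ is a Cayley graph over an elementary abelian group.\medskip

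{\bf Example.} Let $V$ be the field of order $n=2^d$, where $d=2\cdot3^j$. Its multiplicative subgroup $H_0$ of order $3^{j+1}$ is irreducible over $\FF_2$, so the group $H=V\rtimes H_0$ is primitive. There are $2^{\Theta(n/\log n)}$ ordinary Cayley graphs over $V$ invariant under~$H$, and trying all automorphisms of the group $V$ takes time $n^{\Theta(\log n)}$.

\begin{theorem}\label{main}
Given graphs $\Gamma$ and $\Gamma'$ on $n$ vertices and primitive groups $H\le\aut(\Gamma)$ and $H'\le\aut(\Gamma')$, one can find $\iso(\Gamma,\Gamma')$ in deterministic time $\poly(n)$.
\end{theorem}

\begin{corollary}
The automorphism group of a graph can be found in polynomial time from the graph and any primitive subgroup of that group.
\end{corollary}

The main part of the proof is the following linear analogue of Theorem~\ref{main}.

\begin{theorem}\label{linear}
Let $V$ be a vector space of order $n$ over a prime field. Given graphs $\Gamma$ and $\Gamma'$ on $V$ and irreducible groups $H,H'\le\GL(V)$ preserving $\Gamma$ and $\Gamma'$, respectively, one can find $\iso(\Gamma,\Gamma')\cap\GL(V)$ in time $\poly(n)$.
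\end{theorem}

The proofs work for colorings of $\Omega^k$ as well, with running time $n^{O(k)}$. This has a consequence for normalizers of primitive groups, for which a quasipolynomial-time algorithm was given in \cite{RS}.

\begin{corollary}\label{conj}
Given primitive groups $H,H'\le\sym(n)$ with bases of size at most~$b$, all permutations conjugating $H$ to $H'$ can be found in time $n^{O(b)}$. In particular, for solvable primitive groups, conjugacy in $\sym(n)$ can be tested and normalizers in $\sym(n)$ can be found in polynomial time.
\end{corollary}

We do not solve the problem for imprimitive groups. In particular, Theorem~\ref{main} contains the result of \cite{PV} for simple groups, but not for the other almost simple ones. The proofs depend on the classification of finite simple groups.

As in \cite{PV}, we enclose the unknown isomorphisms in a coset of a known group, called a majorant, and search inside that coset. The search is based on a method of Luks \cite{L99} and is described in Section~\ref{s:tools}. In Section~\ref{s:structure}, we follow the lines of Aschbacher's theorem \cite{A84} to construct polynomially many majorants that cover all irreducible linear groups up to conjugacy. The central result is proved in Section~\ref{s:emb}: an irreducible group lies in only polynomially many conjugates of a majorant, and they can all be found. Theorem~\ref{linear} is deduced at the end of that section. Section~\ref{s:over} deals with the remaining overgroups of a primitive group by means of \cite{LPS87,LPS90,P90}. The algorithm is assembled in Section~\ref{s:proof}.\medskip

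{\bf Notation.}

We put $[s]=\{1,\ldots,s\}$. Logarithms are to the base $2$, and implied constants are absolute. A group is called simple also when it has prime order.

Throughout, $F$ is a field of order $q$ and characteristic $p$, and $F^*$ is identified with the group of scalars of an $F$-space.

The symbols $\GL(V)$ and $\End(V)$ and the word ``irreducible'' refer to the field~$\FF_p$. For an $F$-space $U$, the groups of invertible linear and semilinear maps are denoted by $\GL_F(U)$ and $\GaL(U)$.

A subgroup of $\PGaL(U)=\GaL(U)/F^*$ is irreducible if its preimage in $\GaL(U)$ is.

For a group $G\le\GaL(U)$, we put $G_0=G\cap\GL_F(U)$. The group $G/G_0$ is cyclic.

\section{Algorithmic tools}\label{s:tools}

\subsection{Groups and modules.}
A linear group on $V$ is also regarded as a permutation group of degree $|V|$. We use the following known facts.

\begin{enumerate}
\item[(A1)] For a permutation group, one can find in polynomial time the order, a presentation, point stabilizers, normal closures, kernels of homomorphisms, and the socle with its simple factors. One can also find generators and cosets of any subgroup of polynomial index that has a polynomial-time membership test \cite{S03}.
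\item[(A2)] Composition factors and spaces of homomorphisms of modules over $F$ can be found in time polynomial in $q$ and the size of the input \cite{R}. Applied to the regular module, this gives all irreducible modules of a group given by its multiplication table.
\item[(A3)] For transitive simple groups $S$ and $S'$ of degree $n$, the bijections $f$ with $S^f=S'$ form $\poly(n)$ cosets of $S'$, and their representatives can be found in time $\poly(n)$.
\end{enumerate}

For (A3), the abstract isomorphisms modulo inner automorphisms are obtained by trying the images of two generators if $|S|\le n^9$, and from Kantor's construction of the natural representation otherwise (see \cite{K85,LM}). The bijections inducing a given isomorphism correspond to the fixed points of the image of a point stabilizer. Note also that, by the classification, the tables of all quasisimple and almost simple groups of order at most $N$ can be written down in time $\poly(N)$.

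If $G\le\GL_m(q)$ is completely reducible and $\ell(G)$ is its composition length, then by \cite{AG} and \cite{GPRV},
\begin{equation}\label{e:cr}
|G:[G,G]|\le q^m\qquad\text{and}\qquad \ell(G)=O(m\log q).
\end{equation}

\subsection{Isomorphisms in a wreath product.}
The next lemma adapts Luks' algorithm for hypergraphs \cite{L99}. A version with a group acting on the alphabet appears in \cite{BCQ}. We give the proof because the dependence on $|A|$ matters for us.

\begin{lemma}\label{dp}
Let $A\le\sym(\Sigma)$ with $|\Sigma|\ge2$, and let $P\le A\wr\sym(s)$ act on $\Sigma^s$. For graphs $\Gamma$ and $\Gamma'$ on $\Sigma^s$, the set $\iso(\Gamma,\Gamma')\cap P$ can be found in time $\poly(|\Sigma|^s,|A|)$.
\end{lemma}
\begin{proof}
We first show how to intersect two cosets $C_1,C_2$ in $A\wr\sym(s)$ within this time. Let the wreath product act on $\Sigma\times[s]$. A pair $(g,h)\in C_1\times C_2$ preserves the diagonal $D$ of $(\Sigma\times[s])^2$ if and only if $g=h$.

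Consider the following more general task. Given $X=(\Sigma\times I)\times(\Sigma\times J)$ and a coset $Gx\subseteq C_1\times C_2$ with $X^G=X$, find all $y\in Gx$ such that $(D\cap X)^y=D\cap X^x$. These elements form a coset or the empty set. If $|I|=|J|=1$, then $G$ induces on $X$ a group of order at most $|A|^2$, and we try its elements. Otherwise, split the larger of the two sets, say $I$, into nearly equal parts $I_1$ and $I_2$. Split $Gx$ into at most $2^{|I|}$ cosets of the stabilizer of $I_1$. For each of them, solve the task for $(I_1,J)$ and then, inside the resulting coset, for $(I_2,J)$. The sizes of $I$ and $J$ decrease geometrically, so there are $2^{O(s)}$ calls in all.

Replacing $\Sigma$ by $\Sigma^2$, we may regard $\Gamma$ and $\Gamma'$ as colorings $\chi$ and $\chi'$ of $\Sigma^s$. Let $J\subseteq[s]$ and $i=|J|$. A partial map onto $J$ is a bijection $[i]\to J$ with an element of $A$ attached to each position; it induces a bijection $\Sigma^{[i]}\to\Sigma^J$. For $u\in\Sigma^{[s]\setminus[i]}$ and $v\in\Sigma^{[s]\setminus J}$, let $C(J,u,v)$ consist of the partial maps $g$ onto $J$ such that
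$$
\chi(w,u)=\chi'(w^g,v)\quad\text{for all }w\in\Sigma^{[i]}.
$$
This set is empty or a coset of a subgroup of $A\wr\sym(i)$. Its elements that take $i$ to $j$ with attached element $a$ are exactly the extensions of the elements of
$$
\bigcap_{x\in\Sigma}C\bigl(J\setminus\{j\},(x,u),(x^a,v)\bigr).
$$
Thus all the sets $C(J,u,v)$, at most $2^s|\Sigma|^{2s}$ in number, can be found by induction on~$i$. It remains to intersect the set obtained for $J=[s]$ with~$P$.
\end{proof}

The lemma will be applied to groups of the form $W=LRP$, where $L\le\aut(\Gamma)$ and $R$ is a set of polynomial size. In this situation,
\begin{equation}\label{e:LRP}
\iso(\Gamma,\Gamma')\cap W=\bigcup_{r\in R}Lr\,\bigl(\iso(\Gamma^r,\Gamma')\cap P\bigr).
\end{equation}

\section{Majorants of irreducible linear groups}\label{s:structure}

\subsection{Quasisimple groups.}
Fix a sufficiently large absolute constant $m_0$. Let $U$ be an $F$-space of dimension $m$, and let $Y\le\GL_F(U)$ be quasisimple and absolutely irreducible.

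We call $Y$ {\it natural} if $m\ge m_0$ and either $Y$ is a classical group $\SL$, $\mathrm{SU}$, $\Sp$, or $\Omega$ of dimension $m$ over a subfield of $F$ in its natural representation, or $Y=\alt(s)$ and $U$ is the fully deleted permutation module (so that $s=m+1$ or $m+2$).

We call $Y$ {\it quadratic} if $Y/Z(Y)$ is a classical group of characteristic $p$ whose natural module $N$ has dimension $s\ge m_0$ and, over the algebraic closure, $U$ is a composition factor of dimension greater than $s$ of a tensor product of two Frobenius twists of $N$ or $N^*$. Up to twisting, duality, and at most two trivial factors, such a module is $\Lambda^2N$, $S^2N$, or the whole tensor product \cite[Theorem~5.1]{Lu}.

\begin{lemma}\label{orders}
If $Y$ is quadratic, then $|\PGaL(N)|\le q^{O(m)}$. If $Y$ is neither natural nor quadratic, then $|Y|\le q^{O(m^{3/4})}$.
\end{lemma}
\begin{proof}
We have $|Z(Y)|<q$. If $Y/Z(Y)$ is sporadic or of Lie type in characteristic other than $p$, then its order is $2^{O(\log^2m)}$ by the Landazuri--Seitz bounds \cite[Section~5.3]{KL}. If it is $\alt(s)$ and $Y$ is not natural, then $s=O(\sqrt m)$ by \cite{J} and \cite[Section~5.3]{KL}.

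Let $Y/Z(Y)$ be of Lie type of rank $l$ over a field of order $q_1$ and characteristic~$p$. By Steinberg's theorems, $U$ becomes over the algebraic closure a tensor product of twists of $j\le\log m$ nontrivial restricted modules. Moreover, $q_1\le q^{O(j)}$ by \cite[5.4.6 and 5.4.7]{KL}. Hence $|Y|\le q^{O(jl^2)}$, which suffices for bounded~$l$. In the quadratic case, $j\le2$ and $l^2=O(m)$. If $l$ is large and $Y$ is neither natural nor quadratic, then $l^3=O(m)$ by \cite[Theorem~5.1]{Lu}, and so $jl^2=O(m^{2/3}\log m)$.
\end{proof}

\subsection{Basic groups.}
A group of symplectic type means an extraspecial group or a central product of an extraspecial $2$-group and a cyclic group of order~$4$. We call a group $W\le\GaL(U)$ {\it basic} in the following cases.

\begin{enumerate}
\item[(B1)] $W=N_{\GaL(U)}(Y)$, where $Y\le\GL_F(U)$ is absolutely irreducible and is quasisimple, of symplectic type, or trivial (in the last case, $m=1$).
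\item[(B2)] $W$ is the stabilizer of a decomposition of $U$ into a tensor product of $s\ge2$ factors of the same dimension greater than $1$; the factors may be permuted.
\item[(B3)] $U=U_1\otimes_F U_2$ with $2\le\dim U_2\le\dim U_1$, and $W$ consists of all $g_1\otimes g_2$, where $g_1$ lies in a fixed basic group $W_1\le\GaL(U_1)$, and $g_2\in\GaL(U_2)$ has the same field automorphism as $g_1$.
\end{enumerate}

Put $Y(W)=Y$ in case (B1) with natural $Y$, put $Y(W)=Y(W_1)\otimes1$ in case (B3), and put $Y(W)=1$ otherwise. This is a normal subgroup of~$W$.

We call $W$ {\it small} in case (B1) with $Y$ neither natural nor quadratic, and in case (B2) with $s\ge3$. In case (B1), we have $|W|\le q^2|\aut(Y)|$. Here $|\aut(Y)|\le|Y|^2$ if $Y$ is quasisimple, and $|\aut(Y)|\le2^{O(\log^2m)}$ if $Y$ is of symplectic type. In case (B2), we have $|W|\le s!\,q^{sm^{2/s}+1}$. So Lemma~\ref{orders} gives
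\begin{equation}\label{e:small}
|W|\le q^{O(m^{3/4})}\quad\text{for small }W.
\end{equation}

One more family is needed. Let $Y=\SL(U)$ with $m\ge m_0$ act on the space $(U\otimes_F U')\oplus(U^*\otimes_F U')$, where $1\le\dim U'\le m$. The normalizer $W$ of $Y$ in the general linear group of this space over $\FF_p$ is called a {\it twin} group, and we put $Y(W)=Y$.

There is a constant $c\ge2$ such that every basic or twin group $W$ acting on a space $V$ satisfies
\begin{equation}\label{e:index}
|W:Y(W)|\le|V|^c.
\end{equation}
For (B1), (B2), and twin groups, this follows from the above estimates and the orders of the outer automorphism groups of natural groups. For (B3), it follows by induction, because $|U_1|\le|U|^{1/2}$ and $|\GL_F(U_2)|\le|U|$.

\begin{lemma}\label{primitive}
Let $F^*\le G\le\GaL(U)$ be irreducible. Suppose that $G$ preserves no decomposition of $U$ into a direct sum of proper $F$-subspaces and normalizes no subfield of $\End(U)$ properly containing $F$. Then $G$ lies in a basic group $W$ such that either $Y(W)=1$ or the simple quotient of $Y(W)$ is a composition factor of~$G$.
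\end{lemma}
\begin{proof}
Suppose that $G_0=F^*$. The norm map between finite fields is surjective, so $G=F^*\langle g\rangle$, where $g$ has the same order as its field automorphism. By Galois descent, $g$ fixes a nonzero vector. Hence $m=1$.

Otherwise, let $Y$ be minimal among the nonscalar normal subgroups of $G$ contained in $G_0$. By Clifford's theorem, $U$ is a homogeneous $YF^*$-module. So the $F$-span of $Y$ is a simple algebra. Its center is a field normalized by $G$ and hence equals~$F$. Therefore $G$ preserves a decomposition $U=U_1\otimes_F U_2$, with $Y$ absolutely irreducible on $U_1$ and trivial on~$U_2$. If $\dim U_2>1$, then the group induced on the larger factor, taken together with the scalars, satisfies the hypothesis. By induction, we arrive at (B3).

Let $\dim U_2=1$. Then $Y/Z(Y)$ is a chief factor of $G$. If it is abelian, then by minimality $Y$ is of symplectic type. If it is not, then $Y$ is a central product of $s$ quasisimple groups permuted transitively by $G$. This gives (B1) for $s=1$ and (B2) for $s\ge2$.
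\end{proof}

\subsection{Majorants.}
A {\it majorant of degree $n$} is a linear group $W=W_1\wr\sym(t)$ on a space $V_1^t$ of order $n$, where $t\ge1$ and $W_1\le\GL(V_1)$ is basic or twin. Put
$$
L(W)=\begin{cases}Y(W_1)^t&\text{if }|Y(W_1)|>n^{c+1},\\ 1&\text{otherwise.}\end{cases}
$$

All majorants of degree $n$ can be constructed, up to conjugacy, in time $\poly(n)$. Indeed, natural and quadratic groups and groups of symplectic type are given by explicit matrices. The other groups $Y$ in (B1) have order $\poly(n)$ and are obtained from their tables by (A2). For a group $Y$ that is not natural, the normalizer is found by listing $\aut(Y)$ and solving linear equations. The remaining constructions are explicit. The recursion in (B3) takes polynomial time since $|U_1|\le|U|^{1/2}$.

\begin{theorem}\label{majorant}
Let $K\le\GL(V)$ be irreducible and $|V|=n$. Then there are a majorant $W$ of degree $n$ and a linear bijection $f$ such that $L(W)\le K^f\le W$.
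\end{theorem}
\begin{proof}
Choose a $K$-invariant decomposition $V=V_1\oplus\cdots\oplus V_t$ with $t$ as large as possible. The group $K_1$ induced on $V_1$ by its stabilizer is irreducible and preserves no nontrivial direct decomposition. Let $F$ be maximal among the subfields of $\End(V_1)$ normalized by $K_1$. Lemma~\ref{primitive} applied to $K_1F^*$ gives a basic group $W_1$. Identifying the summands by elements of $K$, we get $K\le W_1\wr\sym(t)$. Put $Y=Y(W_1)$. If $|Y|\le n^{c+1}$, we are done.

Suppose that $|Y|>n^{c+1}$, and let $S=Y/Z(Y)$. The $\FF_pY$-module $V_1$ is a sum of copies of an irreducible module $U$. Let $F_0=\End_Y(U)$ and $s=\dim_{F_0}U$, and write $n=|U|^r$. Since $|Y|\le|U|^s$, we have $t\le r<s$. Together with \eqref{e:index}, this yields
$$
|S|>|W_1:Y|\qquad\text{and}\qquad|S|>t!.
$$

Let $B$ be the kernel of the action of $K$ on the summands. The projection of $B$ to $W_1$ is normal in $K_1$ and has index at most $t!$. Hence $S$ is one of its composition factors. On the other hand, $B/(B\cap Y^t)$ embeds in $(W_1/Y)^t$ and so has no such factor. Thus $B\cap Y^t$ projects onto $Y$ in every coordinate.

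A subdirect product of copies of $S$ is a direct product of diagonal subgroups. Every automorphism of $S$ lifts to $Y$ and takes the $\FF_pY$-module $U$ to $U$ or $U^*$, and these two modules differ only if $Y=\SL(U)$. Therefore the last term of the derived series of $B\cap Y^t$ is a direct product $Y_1\times\cdots\times Y_k$ of diagonal copies of $Y$. It is normal in $K$, and $V$ is the direct sum of the spaces $[V,Y_i]$, which $K$ permutes transitively.

The $Y_1$-module $[V,Y_1]$ is a sum of fewer than $s$ copies of $U$ and $U^*$. If nonisomorphic summands occur, then their multiplicities are equal by Clifford's theorem. So the normalizer $W'_1$ of $Y_1$ in $\GL([V,Y_1])$ is a basic or twin group over $F_0$, and $Y(W'_1)=Y_1$. The majorant $W'_1\wr\sym(k)$ is as required.
\end{proof}

\section{Finding the embeddings in a majorant}\label{s:emb}

\subsection{Statement of the result.}
An {\it embedding} of a linear group $H$ in a linear group $W$ is an $\FF_p$-linear bijection $f$ between their spaces such that $H^f\le W$. The embeddings form a union of cosets $fW$. A set of embeddings that meets each of these cosets is said to be {\it complete}.

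\begin{theorem}\label{emb}
Given an irreducible group $H\le\GL(V)$ and a majorant $W$ of degree $n=|V|$, one can find a complete set of embeddings of $H$ in $W$ in time $\poly(n)$.
\end{theorem}

The proof is given in Subsection~\ref{ss:emb}. Procedures that test a matrix group for the existence of an invariant direct or tensor decomposition are given in \cite{HLOR,LO}. We need to list all such decompositions, with a worst-case bound. Since the inclusion $H^f\le W$ is easy to test, it does no harm if a list contains false candidates.

\subsection{Direct decompositions and fields.}

\begin{lemma}\label{blocks}
Let $H\le\GL(V)$ be irreducible. In time $\poly(|V|)$, one can list
\begin{enumerate}
\item[(i)] all direct decompositions of $V$ whose summands are permuted by $H$,
\item[(ii)] all structures of an $F$-space on $V$ for which $H$ is semilinear.
\end{enumerate}
\end{lemma}
\begin{proof}
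For a nonzero vector $v$, the orbit $v^H$ spans $V$. The connected components of the matroid of this orbit give the finest direct decomposition in which every vector of the orbit lies in a summand. An $H$-invariant decomposition with $v$ in a summand is coarser than this one and is determined by the summand containing $v$. This leaves at most $2^{\dim V}$ possibilities for each~$v$ and proves (i).

For (ii), we go through the homomorphisms $H\to\aut(F)$; by \eqref{e:cr}, there are at most $|V|$ of them. Each makes $F\otimes_{\FF_p}V$ a module for $F^*\rtimes H$. An $F$-structure on $V$ corresponding to this homomorphism makes $V$ an irreducible quotient of that module via multiplication. So it is obtained from one of the composition factors by means of an isomorphism of $H$-modules. There are at most $|V|$ such isomorphisms for each factor, because $H$ is irreducible.
\end{proof}

\subsection{Projective representations and tensor decompositions.}

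\begin{lemma}\label{proj}
Given the table of a group $J$, one can list all monomorphisms $J\to\PGaL_s(q)$ with irreducible image in time $\poly(|J|,q^{s^2})$.
\end{lemma}
\begin{proof}
Such a monomorphism defines an action of $J$ on $F$, for which there are at most $|J|$ choices. It also defines an extension $\tilde J\le\GaL_s(q)$ of $F^*$ by $J$, and $F^s$ is an irreducible $\FF_p\tilde J$-module. We claim that in this situation
\begin{equation}\label{e:H2}
|H^2(J,F^*)|\le q^{O(s^2)}.
\end{equation}

Let $r$ be a prime dividing $q-1$, and let $R$ and $M$ be Sylow $r$-subgroups of $J$ and $F^*$. Over the algebraic closure, an $r$-subgroup of $\GL_s(q)$ is monomial. So it has an $s$-generated abelian normal subgroup whose quotient is an $r$-subgroup of $\sym(s)$, of order at most $r^s$. Hence $R$ has a subnormal series with at most $2s+1$ cyclic factors, and thus a presentation with $O(s^2)$ relations. An extension of $M$ by $R$ is determined by the values of the relators, so $|H^2(R,M)|\le|M|^{O(s^2)}$. The restriction $H^2(J,M)\to H^2(R,M)$ is injective. Multiplying over $r$, we get \eqref{e:H2}.

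For each action of $J$ on $F$, compute $H^2(J,F^*)$ by linear algebra modulo $q-1$, and discard the action if \eqref{e:H2} fails. Otherwise, construct all the extensions and, by (A2), their irreducible modules. This gives the required monomorphisms up to conjugacy, and it remains to conjugate them by all elements of $\PGaL_s(q)$.
\end{proof}

\begin{lemma}\label{tensor}
Let $F^*\le H\le\GaL(V)$, and let $V$ be a sum of at most two irreducible $H$-modules. In time $\poly(|V|)$, one can list all decompositions $V=U_1\otimes_FU_2$ into factors of dimension at least $2$ such that $H$ preserves each factor and induces an irreducible subgroup of $\PGaL(U_i)$ for $i=1,2$.
\end{lemma}
\begin{proof}
Put $m=\dim_FV$ and $s=\dim_FU_2$. We may assume that $s^2\le m$. Let $N$ be the kernel of $H\to\PGaL(U_2)$; then $N\le H_0$.

We first list the candidates for $N$. By Clifford's theorem, the preimage of $H_0/N$ in $\GL_F(U_2)$ is completely reducible. Hence $O_p(H_0/N)=1$, and $\ell(H_0/N)=O(s\log q)$ by \eqref{e:cr}. The group $H_0/N$ acts faithfully by conjugation on the submodule $1\otimes\End_F(U_2)$ of $\End_F(V)$. The elements acting trivially on all composition factors of this submodule form a normal $p$-subgroup. So $N$ is the intersection of the kernels in $H_0$ of these factors, and $O(s\log q)$ of them suffice. The $FH_0$-module $\End_F(V)$ has at most $m^2$ composition factors. Thus the number of candidates for $N$ is at most
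$$
m^{O(s\log q)}=q^{O(\sqrt m\log m)}\le q^{O(m)}.
$$

For every candidate $N\trianglelefteq H$ with $|H:N|\le|\PGaL_s(q)|$, apply Lemma~\ref{proj} to $H/N$. This gives a list containing the homomorphism $H\to\PGaL(U_2)$.

Given this homomorphism, let $\tilde H$ be the group of all pairs $(h,g)\in H\times\GaL(U_2)$ whose entries have the same image in $\PGaL(U_2)$. Writing $h=g_1\otimes g$ makes $U_1$ an irreducible $\tilde H$-module. It embeds in the known $\tilde H$-module $\Hom_F(U_2,V)$ by $u\mapsto(x\mapsto u\otimes x)$, so it is one of the composition factors of that module. Finally, the decomposition is an isomorphism $U_1\otimes_FU_2\to V$ of $\tilde H$-modules. There are at most $|V|^2$ of these, because the module $V$ is generated by two vectors.
\end{proof}

\begin{lemma}\label{intertwine}
Let $F^*\le G\le\GaL(U)$ be irreducible, let $U'$ be an $F$-space with $|U'|=|U|$, and let $\rho:G\to\PGaL(U')$ be a homomorphism. In time $\poly(|U|)$, one can list all semilinear bijections $f:U\to U'$ such that $g^f$ represents $\rho(g)$ for every $g\in G$.
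\end{lemma}
\begin{proof}
The map $g\mapsto g^f$ is a lift of $\rho$ to $\GaL(U')$. Given a presentation of $G$, the lifts are the solutions of a system of linear equations modulo $q-1$. Two lifts differ by a $1$-cocycle $G\to F^*$. A cocycle is determined by its restriction to $G_0$, which is a homomorphism, and by one more value. So there are at most $q|U|$ lifts by \eqref{e:cr}. Since $G$ is irreducible, each lift comes from at most $|U|$ bijections.
\end{proof}

\subsection{Irreducible subgroups with few generators.}
The proof of the next lemma uses a standard submodularity argument for almost invariant subspaces.

\begin{lemma}\label{gens}
Let $F^*\le H\le\GaL_m(q)$ be irreducible. In time $\poly(|H|,q^m)$, one can find $h_1,\ldots,h_k\in H$ with $k=O(\log 2m)$ such that $\langle F^*,h_1,\ldots,h_k\rangle$ is irreducible.
\end{lemma}
\begin{proof}
The $\FF_p$-span $E$ of $H$ is a simple algebra. Hence $H\times H$ acts on $E$ irreducibly by left and right multiplications. Fix a subspace $X$ of $E$. For a subspace $Z$, let $\varphi(Z)$ be the average over $\gamma\in H\times H$ of
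$$
2\dim(Z+X^\gamma)-\dim Z-\dim X.
$$
The function $\varphi$ is invariant under $H\times H$, and $\varphi(Z+Z')+\varphi(Z\cap Z')\le\varphi(Z)+\varphi(Z')$. So the sum of all subspaces minimizing $\varphi$ also minimizes it. This sum is invariant and hence equals $0$ or $E$. Thus $\varphi(X)\ge\min\{\varphi(0),\varphi(E)\}$, and for some $\gamma$,
\begin{equation}\label{e:growth}
\dim(X+X^\gamma)-\dim X\ge\tfrac12\min\{\dim X,\ \dim E-\dim X\}.
\end{equation}

Choose $h_1$ generating $H$ modulo $H_0$, and put $a=|H:H_0|\cdot[F:\FF_p]$. Semilinear maps with different field automorphisms are linearly independent. Hence the span $X$ of any group $G$ between $\langle F^*,h_1\rangle$ and $H$ has dimension $aj$ for an integer $1\le j\le m^2$. By \eqref{e:growth}, adding two suitable elements to $G$ either multiplies $\dim X$ by at least $3/2$ or at least halves the codimension of $X$ in $E$. We find these elements by trying all pairs. After $O(\log 2m)$ steps, $X=E$ and $G$ is irreducible.
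\end{proof}

\subsection{Proof of Theorem~\ref{emb}.}\label{ss:emb}
We first prove the statement for a basic group $W\le\GaL(U)$, where $\dim_FU=m$ and $n=q^m$. An embedding transfers the $F$-structure of $U$ to $V$. By Lemma~\ref{blocks}(ii), we may fix this structure, replace $H$ by $HF^*$, and look for $F$-linear embeddings only.\medskip

{\bf Case 1:} $W$ is small. We may assume that $|H|\le|W|$. Take $h_1,\ldots,h_k$ from Lemma~\ref{gens}. By \eqref{e:small}, there are $|W|^k\le q^{O(m)}$ choices for the tuple $(h_1^f,\ldots,h_k^f)$. Each choice gives a system of linear equations for $f$. By irreducibility, it has at most $n$ solutions.\medskip

{\bf Case 2:} $W$ is of type (B1) and $Y$ is quadratic, with natural module $N$ of dimension~$s$. Here $|W|=\poly(n)$, and again we may assume that $|H|\le|W|$. It suffices to list all embeddings of the subgroup from Lemma~\ref{gens}, so let $H=\langle F^*,h_1,\ldots,h_k\rangle$.

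Let $f$ be an embedding and $G=H^f$. Denote by $G^+$ the subgroup of $G$ that acts on $Y/Z(Y)$ by elements of $\PGaL(N)$. Its index is at most $2$, and it can be proper only if $Y/Z(Y)$ is a projective special linear group.

We claim that $G^+$ is irreducible on $N$. Otherwise, take a minimal invariant subspace of $N$ and, if $G\ne G^+$, also its image under an element of $G\setminus G^+$. The stabilizer in $Y$ of this subspace or pair is normalized by $G$. If it is parabolic, then the fixed vectors of its unipotent radical form a proper nonzero $G$-invariant subspace of $U$, which is impossible. In the remaining cases, we have a nondegenerate subspace, a nonsingular point of an orthogonal space in characteristic $2$, or a pair of complementary subspaces. Then $G$ normalizes a classical subgroup $R$ of this stabilizer whose dimension is between $s/2$ and $s-1$. The $R$-module $N$ has one natural composition factor, and the others are trivial. So over the algebraic closure, the $R$-module $U$ has both natural and quadratic composition factors. Their dimensions differ, and hence $GR$ is reducible by Clifford's theorem. This contradiction proves the claim.

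The kernel $C$ of the map $W\to\aut(Y/Z(Y))$ centralizes $Y$. So $C/F^*$ is cyclic and $|C|\le q^2$. Thus there are $\poly(n)$ choices for the preimages of $C$ and $G^+$ in $H$. By Lemmas~\ref{orders} and~\ref{proj}, we can list the possible homomorphisms from the second preimage to $\PGaL(N)$. Choosing the image of one more element gives the homomorphism $H\to W/C$. For each of these, there are at most $|C|^k\le q^{O(m)}$ choices for $(h_1^f,\ldots,h_k^f)$, and we finish as in Case~1.\medskip

{\bf Case 3:} $W$ is of type (B1) and $Y$ is natural. First, let $Y$ be classical over a subfield $F_0$. It is determined by the following data:
\begin{itemize}
\item the semilinear map $U\to U$ raising the coordinates to the power $|F_0|$;
\item the invariant form, if there is one, regarded as a semilinear map $U\to U^*$;
\item for orthogonal groups with $p=2$, a quadratic form with this polarization.
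\end{itemize}
The two maps commute with $Y$. As $Y$ is absolutely irreducible, they commute with $W$ up to scalars. Hence their pullbacks to $V$ along any embedding are among the maps listed by Lemma~\ref{intertwine}. There are $n$ quadratic forms with a given polarization. For each choice of the data on $V$, we look for a standard basis in the $F_0$-space of the vectors fixed by the first map. If there is one, we take it to the standard basis of~$U$. Two bijections with the same pulled-back data differ by an element of $W$, so we obtain a complete set.

Now let $Y=\alt(s)$. The transpositions of $\sym(s)$ act on $U$ as elements $g$ such that $g-1$ has rank $1$ over $F$, and $W$ permutes them. Let $f$ be an embedding. The $H^f$-class of a transposition is the edge set of a graph on $[s]$. The corresponding spaces $U(g-1)$ span $U$ by irreducibility. Since $m\ge s-2$, this graph has at most two connected components. So $\sym(s)$ is generated by the $H^f$-classes of two transpositions.

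We therefore go through the at most $n^4$ pairs of elements $g\in\GL_F(V)$ with $g-1$ of rank $1$, and form the group generated by their $H$-conjugates. For the right pair, this group is the pullback of $\sym(s)$. Its transpositions form one conjugacy class, from which Coxeter generators are selected by the commutation relations. Solving linear equations, we take them to the standard Coxeter generators. This gives an element of~$fW$.\medskip

{\bf Case 4:} $W$ is of type (B2) with $s=2$. A coset $fW$ of embeddings is determined by a tensor decomposition of $V$. A subgroup $H^+$ of index at most $2$ in $H$ preserves both factors. It is irreducible on each of them, since the tensor product of an invariant subspace of one factor and its image in the other (or the whole other factor, if $H^+=H$) is $H$-invariant. By \eqref{e:cr}, there are at most $n$ choices for $H^+$. We apply Lemma~\ref{tensor} to each of them.\medskip

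{\bf Case 5:} $W$ is of type (B3). List the tensor decompositions of $V$ by Lemma~\ref{tensor}. For each of them, find recursively a complete set of $F$-linear embeddings $f_1$ in $W_1$ of the group induced on the first factor. Take the maps $f_1\otimes f_2$, where $f_2$ is an arbitrary $F$-linear bijection between the second factors. Since $|U_1|\le n^{1/2}$, the total time is polynomial.\medskip

This settles the basic groups. Next, let $W$ be a twin group. An embedding $f$ gives an $H$-invariant decomposition of $V$ into two summands, on each of which their stabilizer $H^+$ is irreducible. On these summands, $f$ gives embeddings in the normalizers of $Y$ on $U\otimes U'$ and $U^*\otimes U'$, which are basic groups. Going through the decompositions and the complete sets for these two groups, we may assume that $V=(U\otimes U')\oplus(U^*\otimes U')$ and that $f$ lies in the product of the two normalizers.

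The coset $fW$ is now determined by the diagonal subgroup $Y^{f^{-1}}$ of $\SL(U)\times\SL(U^*)$. This subgroup is given by a semilinear bijection from the factor $U$ of the first summand to the dual of the factor $U^*$ of the second. As $H^+$ normalizes the subgroup, the bijection commutes with $H^+$ up to scalars. So it is among those listed by Lemma~\ref{intertwine}.

Finally, let $W=W_1\wr\sym(t)$. Go through the $H$-invariant decompositions $V=V_1\oplus\cdots\oplus V_t$. The group $H_1$ induced on $V_1$ is irreducible, so we can find a complete set of embeddings $f_1$ of $H_1$ in $W_1$. Choose $x_i\in H$ taking $V_1$ to $V_i$, and let $f$ take $V_i$ to the $i$th summand of the space of $W$ by the map $x_i^{-1}f_1$.

Let $f'$ be any embedding giving the same decomposition. Multiplying it by an element of $W$, we may assume that it takes each $V_i$ to the $i$th summand and agrees with some $f_1$ on $V_1$. Since $x_i^{f'}\in W$, the maps $f'$ and $f$ differ on $V_i$ by an element of $W_1$. Thus $f'\in fW$, and the set obtained is complete.\qed

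\subsection{Proof of Theorem~\ref{linear}.}
Let $K=\aut(\Gamma)\cap\GL(V)$. This group contains $H$ and hence is irreducible. Take $W$ and $f$ from Theorem~\ref{majorant}. Since $L(W)$ is normal in $W$, we may assume that $f$ lies in the complete set for $H$ given by Theorem~\ref{emb}.

If $g$ is a linear isomorphism from $\Gamma$ to $\Gamma'$, then $H'\le K^g$. So $g^{-1}f$ is an embedding of $H'$ in $W$, and it lies in $f'W$ for some $f'$ from the complete set for $H'$. It follows that
$$
\iso(\Gamma,\Gamma')\cap\GL(V)=Kg\subseteq fW(f')^{-1}.
$$

It therefore suffices to go through all triples $(W,f,f')$ with $L(W)\le\aut(\Gamma^f)$, find $\iso(\Gamma^f,(\Gamma')^{f'})\cap W$ for each of them, and keep the largest answer. Let $W=W_1\wr\sym(t)$. If $L(W)=1$, then $|W_1|\le n^{2c+1}$, and we apply Lemma~\ref{dp} with $A=W_1$. Otherwise, by \eqref{e:index}, $W=L(W)R\sym(t)$ with $|R|\le n^c$. Then we use \eqref{e:LRP} and Lemma~\ref{dp} with $A=1$.\qed

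\section{Overgroups of a primitive permutation group}\label{s:over}

\subsection{Isomorphisms preserving the socle.}

\begin{theorem}\label{socle}
Under the hypothesis of Theorem~\ref{main}, the set of all $f\in\iso(\Gamma,\Gamma')$ with $\soc(H)^f=\soc(H')$ can be found in time $\poly(n)$.
\end{theorem}
\begin{proof}
Suppose that both socles are abelian. Identify the vertex sets with a vector space so that the socles become its translation group. The stabilizers of zero are irreducible, and the statement follows from Theorem~\ref{linear}.

Let $S=\soc(H)$ be nonabelian. By the O'Nan--Scott theorem, the vertex set can be identified with $\Delta^t$ so that $S=L^t$ acts coordinatewise. Here either $L$ is simple, or $L=T^l$ with $T$ simple and $l\ge2$ acts on the cosets of the diagonal subgroup. The factors $L$ are read off from the simple factors of $S$ and a point stabilizer in~$S$. The normalizer $W$ of $S$ in the symmetric group permutes them, and hence
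$$
W=N_{\sym(\Delta)}(L)\wr\sym(t).
$$
Using (A3), we either find that the two socles are not permutation isomorphic, or identify both of them with $S$. It remains to find $\iso(\Gamma,\Gamma')\cap W$.

If $L$ is simple, then (A3) gives a set $R$ of size $\poly(|\Delta|)^t=\poly(n)$ such that $W=SR\sym(t)$. We apply \eqref{e:LRP} and Lemma~\ref{dp}.

If $L=T^l$, then $W=SRP$, where $R=\aut(T)^t$ has order at most $n^2$ and $P=\sym(l)\wr\sym(t)$. The vertex set is a quotient of the set $T^{lt}$ of size at most $n^2$, on which $P$ acts by permuting the coordinates. We lift the graphs occurring in \eqref{e:LRP} to $T^{lt}$ and apply Lemma~\ref{dp}.
\end{proof}

\subsection{Inclusions of primitive groups.}
A product decomposition of $\Omega$ is an identification $\Omega=\Delta^t$ with $t\ge1$, taken up to the action of $\sym(\Delta)\wr\sym(t)$. If a group $K$ preserves it, then the {\it component} $K_1$ is the group induced on the first coordinate by the stabilizer of that coordinate. If $K$ is primitive, then it is transitive on the coordinates and $K_1$ is primitive.

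We use the following consequences of the classification of inclusions of primitive groups, due to Praeger \cite{P90} and Liebeck, Praeger, and Saxl \cite{LPS87}.

\begin{theorem}\label{praeger}
Let $H\le\sym(\Omega)$ be primitive.
\begin{enumerate}
\item[(i)] Let $H<K\le\sym(\Omega)$ and $K=H\soc(K)$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $H$ has a regular nonabelian minimal normal subgroup $N$, and $\soc(K)\le NC_{\sym(\Omega)}(N)$;
\item[(b)] $K$ preserves a product decomposition $\Omega=\Delta^t$ for which $\soc(K)=\soc(K_1)^t$, and either $K_1$ is almost simple or $|\Delta|=8$.
\end{enumerate}
\item[(ii)] If $H$ lies in an almost simple subgroup of $\sym(\Omega)$ not containing $\alt(\Omega)$, and $|\Omega|$ exceeds an absolute constant, then $\soc(H)$ is simple.
\item[(iii)] Let $H$ preserve a product decomposition. Then $\soc(H)$ fixes each coordinate. If $\soc(H)$ is nonabelian, then either each of its simple factors acts nontrivially on only one coordinate, or the simple factors act on disjoint pairs of coordinates. In the latter case, they are isomorphic to $\alt(6)$, $M_{12}$, or $\Sp_4(2^a)$, and the point stabilizers in their actions on a coordinate are $\alt(5)$, $M_{11}$, or $\Sp_2(2^{2a}).2$, respectively.
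\end{enumerate}
\end{theorem}

The case $|\Delta|=8$ in (i) comes from the inclusion $\mathrm{PSL}_2(7)<\mathrm{AGL}_3(2)$.

\begin{lemma}\label{product}
All product decompositions preserved by a primitive group $H$ of degree $n$ can be listed in time $\poly(n)$.
\end{lemma}
\begin{proof}
Fix a point $\alpha$, and let $X$ be the set of points with the same first coordinate as $\alpha$. The at most $n$ images of $X$ under $H$ determine the decomposition. By Theorem~\ref{praeger}(iii), $X$ is a block of $\soc(H)$. If the socle is abelian, then the decomposition comes from a direct decomposition of the vector space, and Lemma~\ref{blocks}(i) applies.

Otherwise, $X$ is the orbit of $\alpha$ under a group generated by some simple factors of the socle and, in the exceptional cases, by two elements of one more factor. The socle has order at most $n^2$ if it is of diagonal type, and in every case it has at most $2\log n$ simple factors. The exceptional factors have order at most $n^3$. So all possibilities can be tried.
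\end{proof}

\begin{lemma}\label{as}
Given a primitive group $H\le\sym(\Delta)$, one can list in time $\poly(|\Delta|)$ a family of groups containing the socle of every almost simple group $K\le\sym(\Delta)$ in which $H$ is maximal.
\end{lemma}
\begin{proof}
Put $n=|\Delta|$ and $L=\soc(K)$. We include $\alt(\Delta)$ and $\soc(H)$ in the family, and so may assume that $L\ne\alt(\Delta)$ and $L\not\le H$. Let $C$ be a sufficiently large constant.

Suppose that $|K|\le n^C$. A maximal subgroup of an almost simple group is generated by six elements \cite{BLS}. Hence we can construct all primitive actions of degree $n$ of all almost simple groups of order at most $n^C$, and find six generators of $H$. For each action, try all images of these generators. Since $H$ is transitive, each choice is induced by at most $n$ bijections. We pull the socle back along each of them.

Now let $|K|>n^C$. By \cite{Li}, either $L=\alt(m)$ acts on subsets or partitions of $[m]$, or $L$ is classical and acts on an orbit of subspaces or pairs of subspaces of its natural module. (A symplectic group in characteristic $2$ may be viewed here as an orthogonal group of odd dimension.) There are $\poly(n)$ such actions, and they can be constructed explicitly. By the choice of $C$, the number $m$ or the dimension is as large as we wish. By Theorem~\ref{praeger}(ii), the group $S=\soc(H)$ is simple.

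For a point $\alpha$, we have $K=HK_\alpha$, where both factors are maximal and do not contain $L$. Such factorizations are classified in \cite[Theorems~A and~D]{LPS90}. If $L$ is classical of large dimension, then $H\cap L$ is a geometric subgroup in the sense of \cite{A84}, and $S$ is its socle. If $L=\alt(m)$ with large $m$, then either $S=\alt(m-1)$, or $\Delta$ consists of the $k$-subsets of $[m]$ with $2\le k\le5$ and $H$ is $k$-homogeneous. In the last case, $S$ is the socle of an almost simple $2$-transitive group of degree~$m$.

Thus, up to an automorphism of $L$, the group $S$ belongs to a list of subgroups of $L$ that can be constructed in polynomial time; for the geometric subgroups, see \cite{HRD}. Take the images of these subgroups under representatives of the outer automorphisms. For each image $S'$ that is simple and transitive in the action under consideration, use (A3) to list the bijections $f$ with $S^f=S'$ modulo $S'$. Pulling back the socle along these bijections gives the required groups.
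\end{proof}

\begin{theorem}\label{ascent}
Given a primitive group $H\le\sym(\Omega)$ of degree $n$, one can find in time $\poly(n)$ a set $D(H)\subseteq\sym(\Omega)$ with the following property. If $H$ is a maximal subgroup of a group $K\le\sym(\Omega)$, then either $K$ normalizes $\soc(H)$, or $D(H)$ meets $K\setminus H$.
\end{theorem}
\begin{proof}
The set $D(H)$ consists of two parts. The first is the union of the centralizers in $\sym(\Omega)$ of the regular minimal normal subgroups of $H$; it has at most $2n$ elements. For the second, go through the decompositions $\Omega=\Delta^t$ from Lemma~\ref{product}. Take generators of $\soc(H_1)$, generators of the groups given by Lemma~\ref{as} for $H_1$, and, if $|\Delta|=8$, all permutations of $\Delta$. Let each of them act on the first coordinate only.

Suppose that $\soc(K)\le H$. The socle of the primitive group $K$ contains its centralizer in $K$, and it is a product of minimal normal subgroups of the primitive group~$H$. Hence $\soc(K)=\soc(H)$, and $K$ normalizes this group.

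Otherwise, $K=H\soc(K)$ by maximality, and Theorem~\ref{praeger}(i) applies. In case (a), some element of $C_{\sym(\Omega)}(N)$ lies in $K\setminus H$, because $N\le H$.

Consider case (b), and put $L=\soc(K_1)$. The group $L\times1\times\cdots\times1$ lies in $K$ but not in $H$, since $H$ is transitive on the coordinates. We are done if $|\Delta|=8$, and also if $L\le H_1$, as then $L=\soc(H_1)$. In the remaining case, it suffices to verify that $H_1$ is maximal in $K_1=H_1L$. Identify the coordinates by elements of $H$, so that $H\le H_1\wr\sym(t)$. If $H_1<X<K_1$, then $H$ normalizes $(X\cap L)^t$. The group $H(X\cap L)^t$ has component $H_1(X\cap L)=X$. So it lies strictly between $H$ and $K$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

\subsection{The algorithm.}
We first enlarge the two given groups to the full automorphism groups, and then compare the graphs.\medskip

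\centerline{\bf Isomorphism test for graphs with primitive groups}\medskip

\noindent{\bf Step 1.} Find generators of the normalizer of $\soc(H)$ in $\aut(\Gamma)$ (Theorem~\ref{socle} with $\Gamma'=\Gamma$ and $H'=H$), and find the set $D(H)$ (Theorem~\ref{ascent}).\vspace{1mm}

\noindent{\bf Step 2.} If one of these permutations belongs to $\aut(\Gamma)\setminus H$, add it to the generators of $H$ and return to Step~1.\vspace{1mm}

\noindent{\bf Step 3.} Perform Steps 1 and 2 for $\Gamma'$ and $H'$.\vspace{1mm}

\noindent{\bf Step 4.} Output the set of all $f\in\iso(\Gamma,\Gamma')$ with $\soc(H)^f=\soc(H')$ (Theorem~\ref{socle}).\medskip

The group $H$ remains a primitive subgroup of $\aut(\Gamma)$ throughout. If it is a proper subgroup, then it is maximal in some group $K\le\aut(\Gamma)$. By Theorem~\ref{ascent}, Step~2 then finds a new automorphism. Thus $H=\aut(\Gamma)$ and $H'=\aut(\Gamma')$ at Step~4. Every isomorphism from $\Gamma$ to $\Gamma'$ now takes $H$ to $H'$, and hence $\soc(H)$ to $\soc(H')$. So the output is correct.

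Each return to Step~1 at least doubles $|H|$, and so there are at most $\log n!$ returns. By Theorems~\ref{socle} and~\ref{ascent}, the total running time is polynomial in~$n$.\qed

\subsection{Proof of Corollary~\ref{conj}.}
The graphs enter the algorithm only through Lemma~\ref{dp} and through tests of whether a given permutation is an automorphism. Replacing $\Sigma^2$ by $\Sigma^k$ in that lemma, we obtain Theorem~\ref{main} for colorings of $\Omega^k$, with running time $n^{O(k)}$.

Consider the $H$-invariant relation
$$
\{(x,x^h):\ x\in\Omega^{b+1},\ h\in H\}\subseteq\Omega^{2b+2}
$$
and the similar relation for $H'$. A permutation takes the first relation to the second if and only if it takes the $H$-orbits on $\Omega^{b+1}$ to the $H'$-orbits. A group with a base of size at most $b$ is the largest group with its orbits on $\Omega^{b+1}$ \cite{W}. Hence the isomorphisms between the two relations are exactly the permutations conjugating $H$ to $H'$. For solvable primitive groups, one can take $b=4$ \cite{S96}.\qed

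\begin{thebibliography}{99}

\bibitem{A84} M.~Aschbacher, {\it On the maximal subgroups of the finite classical groups}, Invent. Math. {\bf 76} (1984), 469--514.

\bibitem{AG} M.~Aschbacher and R.~Guralnick, {\it On abelian quotients of primitive groups}, Proc. Amer. Math. Soc. {\bf 107} (1989), 89--95.

\bibitem{B16} L.~Babai, {\it Graph isomorphism in quasipolynomial time}, Proc. 48th STOC (2016), 684--697.

\bibitem{BCQ} L.~Babai, P.~Codenotti, and Y.~Qiao, {\it Polynomial-time isomorphism test for groups with no abelian normal subgroups}, Proc. 39th ICALP (2012), 51--62.

\bibitem{BLS} T.~Burness, M.~Liebeck, and A.~Shalev, {\it Generation and random generation: from simple groups to maximal subgroups}, Adv. Math. {\bf 248} (2013), 59--95.

\bibitem{EP} S.~Evdokimov and I.~Ponomarenko, {\it Circulant graphs: recognizing and isomorphism testing in polynomial time}, St. Petersburg Math. J. {\bf 15} (2004), 813--835.

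\bibitem{GPRV} S.~Glasby, C.~Praeger, K.~Rosa, and G.~Verret, {\it Bounding the composition length of primitive permutation groups and completely reducible linear groups}, J. London Math. Soc. {\bf 98} (2018), 557--572.

\bibitem{HJ} M.~Hajiaghayi and M.~JafariRaviz, {\it Deterministic $n^{O(\log n)}$ graph isomorphism algorithm via inherited decompositions}, arXiv:2611.01399 (2026).

\bibitem{HLOR} D.~Holt, C.~Leedham-Green, E.~O'Brien, and S.~Rees, {\it Testing matrix groups for primitivity}, J. Algebra {\bf 184} (1996), 795--817.

\bibitem{HRD} D.~Holt and C.~Roney-Dougal, {\it Constructing maximal subgroups of classical groups}, LMS J. Comput. Math. {\bf 8} (2005), 46--79; {\it Constructing maximal subgroups of orthogonal groups}, ibid. {\bf 13} (2010), 164--191.

\bibitem{J} G.~James, {\it On the minimal dimensions of irreducible representations of symmetric groups}, Math. Proc. Cambridge Philos. Soc. {\bf 94} (1983), 417--424.

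\bibitem{K85} W.~Kantor, {\it Sylow's theorem in polynomial time}, J. Comput. System Sci. {\bf 30} (1985), 359--394.

\bibitem{KL} P.~Kleidman and M.~Liebeck, {\it The subgroup structure of the finite classical groups}, Cambridge Univ. Press, 1990.

\bibitem{LO} C.~Leedham-Green and E.~O'Brien, {\it Recognising tensor products of matrix groups}, Internat. J. Algebra Comput. {\bf 7} (1997), 541--559.

\bibitem{Li} M.~Liebeck, {\it On minimal degrees and base sizes of primitive permutation groups}, Arch. Math. {\bf 43} (1984), 11--15.

\bibitem{LPS87} M.~Liebeck, C.~Praeger, and J.~Saxl, {\it A classification of the maximal subgroups of the finite alternating and symmetric groups}, J. Algebra {\bf 111} (1987), 365--383.

\bibitem{LPS90} M.~Liebeck, C.~Praeger, and J.~Saxl, {\it The maximal factorizations of the finite simple groups and their automorphism groups}, Mem. Amer. Math. Soc. {\bf 86} (1990), no.~432.

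\bibitem{Lu} F.~L\"ubeck, {\it Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. {\bf 4} (2001), 135--169.

\bibitem{L99} E.~Luks, {\it Hypergraph isomorphism and structural equivalence of Boolean functions}, Proc. 31st STOC (1999), 652--658.

\bibitem{LM} E.~Luks and T.~Miyazaki, {\it Polynomial-time normalizers}, Discrete Math. Theor. Comput. Sci. {\bf 13} (2011), no.~4, 61--96.

\bibitem{M04} M.~Muzychuk, {\it A solution of the isomorphism problem for circulant graphs}, Proc. London Math. Soc. {\bf 88} (2004), 1--41.

\bibitem{PV} I.~Ponomarenko and A.~Vasil'ev, {\it Testing isomorphism of central Cayley graphs over almost simple groups in polynomial time}, arXiv:1704.00990 (2017).

\bibitem{P90} C.~Praeger, {\it The inclusion problem for finite primitive permutation groups}, Proc. London Math. Soc. {\bf 60} (1990), 68--88.

\bibitem{RS} C.~Roney-Dougal and S.~Siccha, {\it Normalisers of primitive permutation groups in quasipolynomial time}, Bull. London Math. Soc. {\bf 52} (2020), 358--366.

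\bibitem{R} L.~R\'onyai, {\it Computing the structure of finite algebras}, J. Symbolic Comput. {\bf 9} (1990), 355--373.

\bibitem{S96} \'A.~Seress, {\it The minimal base size of primitive solvable permutation groups}, J. London Math. Soc. {\bf 53} (1996), 243--255.

\bibitem{S03} \'A.~Seress, {\it Permutation group algorithms}, Cambridge Univ. Press, 2003.

\bibitem{Sk} S.~Skresanov, {\it Two-closure of rank $3$ groups in polynomial time}, J. Algebra {\bf 633} (2023), 906--934.

\bibitem{VC} A.~Vasil'ev and D.~Churikov, {\it The $2$-closure of a $\frac32$-transitive group in polynomial time}, Siberian Math. J. {\bf 60} (2019), 279--290.

\bibitem{W} H.~Wielandt, {\it Permutation groups through invariant relations and invariant functions}, Lecture notes, Ohio State University, 1969.

\end{thebibliography}

\end{document}
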